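\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{\textbf{The local $h^*$-polynomial of a spanning lattice polytope}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\footnotesize \emph{\textbf{Abstract.---}
The local $h^*$-polynomial of a lattice polytope can have internal zeros, and it can be non-zero of smaller degree than the $h^*$-polynomial. We prove that neither happens when the lattice points of the polytope span the lattice. For an arbitrary lattice polytope we split the local $h^*$-polynomial into pieces, each of which is zero or supported on an explicit interval. Both results come from a non-vanishing theorem for the Hodge numbers of hyperplane sections of projective varieties with arbitrary singularities.}}

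\begin{center}
\textsc{0. Introduction}
\end{center}

\noindent
Let $P$ be a lattice polytope of dimension $d$ whose Ehrhart $h^*$-polynomial has degree $s$. In \cite{St} Stanley attached to $P$ a second polynomial $\ell^*_P(t)=\sum \ell^*_kt^k$, the local $h^*$-polynomial. Its coefficients are Hodge numbers of a general hypersurface with Newton polytope $P$ (see \cite{BB}, \cite{BM}). They are non-negative, they satisfy $\ell^*_k=\ell^*_{d+1-k}$, and they vanish outside the range
\[d+1-s\leq k\leq s.\]
It can happen that all of them vanish, and then $P$ is called thin (\cite{GKZ}, \cite{BKN}). When $P$ is not thin, one would like to know which coefficients in this range are non-zero.

If $P$ has an interior lattice point, then all of them are, by the inequality $\ell^*_1\leq \ell^*_k$ of Katz and Stapledon \cite[Theorem 7.20]{KS}. For other polytopes two things can go wrong. The degree of $\ell^*_P$ can be smaller than $s$, and there can be an internal zero, that is, a vanishing coefficient between two non-vanishing ones. Borger, Kretschmer and Nill exclude the first for Gorenstein polytopes in \cite{BKN}. The second is excluded when $\ell^*_P$ is known to be unimodal, as it is for polytopes with a regular unimodular triangulation \cite{KS} or with the integer decomposition property \cite{APPS}. Many polytopes without interior lattice points and with prescribed non-zero part of $\ell^*_P$ have recently been constructed by Kurylenko and Nill \cite{KN}.

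A much weaker condition than the integer decomposition property is that $P$ be spanning, meaning that its lattice points affinely generate the lattice. Every lattice polytope becomes spanning after a change of lattice. Hofscheier, Katth\"an and Nill proved that the $h^*$-polynomial of a spanning polytope has no internal zeros \cite[Theorem 1.3]{HKN}. For the local $h^*$-polynomial of a spanning polytope, both the question of the degree and the question of internal zeros have, to our knowledge, remained open.

Here we settle both. We show that \emph{for a spanning polytope that is not thin, $\ell^*_k>0$ holds exactly for $d+1-s\leq k\leq s$}. This is a case of a statement about all lattice polytopes (Theorem \ref{main}), which in turn follows from a statement about hyperplane sections of arbitrary projective varieties (Theorem \ref{geometric}).

On a smooth variety one can detect a cohomology class of a hyperplane section by integrating it over the vanishing cycle of a node. The toric variety of $P$ may have no such nodal sections, even when $\ell^*_P\neq0$. We use instead that the Fourier transform of a simple $\cD$-module is simple. This is a known source of irreducible monodromy; see Brylinski \cite{Br}, and Reichelt and Sevenheck \cite{Re}, \cite{RS} for the toric case. The additional point is that a simple module of non-zero generic rank has no torsion. As a result the residue of every non-zero adjoint form is non-zero, and in particular that of a form of lowest degree.

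Section 1 contains the definitions and the examples that show the need for the spanning hypothesis. In Section 2 we define vanishing cohomology for singular varieties and determine the range in which its Hodge numbers can be non-zero in the toric case. Section 3 collects what we need about twisted de Rham complexes, and the theorems are proved in Section 4.

\begin{center}
\textsc{1. The local $h^*$-polynomial}
\end{center}

\noindent
Let $P\subset\mathbb R^d$ be a lattice polytope of dimension $d\geq2$ and let $C\subset\mathbb R^{d+1}$ be the cone over $\{1\}\times P$. The first coordinate of a point of $C$ is its \emph{height}. We write $A$ for the set of lattice points of $C$ of height $1$.

\begin{definition}
Let $G$ be the finite group $\Z^{d+1}/\Z A$. The polytope $P$ is \emph{spanning} if $G=0$. For $\chi\in G$, let $r_\chi$ be the smallest height of a lattice point of class $\chi$ in the interior of $C$.
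\end{definition}

The $h^*$-polynomial is defined by $\sum_{k\geq0}\#(kP\cap\Z^d)\,t^k=h^*_P(t)/(1-t)^{d+1}$. By Ehrhart reciprocity its degree $s$ satisfies
\begin{equation}\label{codeg}
d+1-s=\min_{\chi\in G}r_\chi .
\end{equation}

\begin{definition}
The \emph{local $h^*$-polynomial} of $P$ is
\[\ell^*_P(t)=\sum_{k=1}^d\ell^*_kt^k=\sum_{\emptyset\leq F\leq P}(-1)^{d-\dim F}\,h^*_F(t)\,g_{(F,P]^*}(t),\]
where $F$ runs over the faces of $P$ and $g_{(F,P]^*}$ is the toric $g$-polynomial of the dual interval, with the conventions of {\rm\cite{BKN}}. The polytope is \emph{thin} if $\ell^*_P=0$.
\end{definition}

Our proofs use only the following description of this polynomial. We denote the weight filtration by $W$.

\begin{theorem}{\rm \cite[Section 3]{BB}, \cite[Section 5]{BM}}\label{hodge}
Let $Y^\circ\subset(\C^*)^d$ be the zero set of a general Laurent polynomial with exponents in $P\cap\Z^d$. Then $\ell^*_k$ is the Hodge number $h^{d-k,k-1}$ of the pure Hodge structure $W_{d-1}H^{d-1}(Y^\circ)$.
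\end{theorem}

Simplices provide easy examples. Writing the points of $\Z^{d+1}$ in the basis formed by the vertices and reducing modulo $1$, one obtains a finite subgroup $\Lambda\subset(\mathbb Q/\Z)^{d+1}$. Every finite subgroup on which the sum of the coordinates vanishes arises in this way. The height of an element of $\Lambda$ is the sum of its coordinates, taken in $[0,1)$. Then $h^*_P$ counts the elements of $\Lambda$ by height, $\ell^*_P$ counts those without a zero coordinate, and $G$ is the quotient of $\Lambda$ by the subgroup generated by the elements of height $1$.

\begin{example}
\emph{The tetrahedron with vertices $(0,0,0)$, $(2,0,0)$, $(0,0,1)$, $(0,2,1)$ is spanning, with $h^*_P=(1+t)^2$ and $\ell^*_P=t^2$. The polynomials with exponents in $P$ are $q_1(x_1)+x_3q_2(x_2)$, with $q_1$ and $q_2$ quadratic. Such a polynomial can only define a singular surface in $(\C^*)^3$ if both discriminants vanish, and then the singularities are not isolated. So there are no nodes in the torus that could account for $\ell^*_2\neq0$.}\hfill$\square$
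\end{example}

\begin{example}
\emph{Let $d=5$.}

\emph{(a) If $\Lambda$ is generated by $\frac13(1,1,1,1,1,1)$, then $G=\Z/3$ and $\ell^*_P=t^2+t^4$ has an internal zero.}

\emph{(b) This simplex is taken from \cite{BKN}. Let $\Lambda$ be generated by $u=\frac16(0,1,1,1,1,2)$ and $v=\frac12(1,0,0,1,1,1)$. The only element of height $1$ is $u$, so $G=\Z/2$. The elements without a zero coordinate are $ju+v$ for $j=1,2,4,5$. One finds
\[h^*_P=1+t+4t^2+5t^3+t^4,\qquad \ell^*_P=4t^3,\]
so that $\ell^*_P$ is non-zero of degree smaller than $s$.}\hfill$\square$
\end{example}

\begin{center}
\textsc{2. Vanishing cohomology for singular varieties}
\end{center}

\noindent
Let $X$ be a smooth connected complex projective variety of dimension $n\geq2$ with a faithful action of a finite abelian group $\Gamma$. Let $\varphi:X\to\PP^N$ be a $\Gamma$-invariant morphism such that $X/\Gamma\to\varphi(X)$ is birational, and put $L=\varphi^*\cO(1)$. For trivial $\Gamma$, this is a resolution of an arbitrary projective variety. The group is only needed for polytopes that are not spanning.

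We write the character group $G$ of $\Gamma$ additively, and a subscript $\chi\in G$ denotes the $\chi$-eigenspace for the action by pull-back. Let
\[r_\chi=\min\{k\geq1\mid H^0(X,K_X\otimes L^k)_\chi\neq0\}.\]
This is finite, because $(\varphi_*K_X)_\chi$ is a non-zero coherent sheaf on $\PP^N$.

Choose a homogeneous polynomial $g(z_0,\dots,z_N)$, divisible by a linear form, such that $U=\varphi^{-1}\{g\neq0\}$ is non-empty, $\varphi(U)$ is smooth, and $U\to\varphi(U)$ is a finite \'etale Galois cover with group $\Gamma$. Then $U$ is affine and $L$ is trivial on $U$. For $c\in\C^{N+1}$ let $Y_c\subset X$ be the divisor of the section $f=\sum c_i\varphi^*z_i$ of $L$. It is smooth for general $c$.

\begin{definition}
For general $c$, the \emph{vanishing cohomology} $V_c$ is the image of
\[H^{n-1}(Y_c,\C)\longrightarrow \operatorname{coker}\big(H^{n-1}(U,\C)\to H^{n-1}(Y_c\cap U,\C)\big).\]
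We write $v_{\chi,k}$ for the dimension of the part of Hodge type $(n-k,k-1)$ of $V_{c,\chi}$.
\end{definition}

The map in the definition comes from a $\Gamma$-equivariant morphism of rational mixed Hodge structures, so $V_c$ is a quotient Hodge structure of $H^{n-1}(Y_c)$. Complex conjugation gives
\begin{equation}\label{sym}
v_{\chi,k}=v_{-\chi,\,n+1-k}.
\end{equation}
We shall see in Remark \ref{smooth} that $V_c$ does not depend on $g$, and that it is the usual vanishing cohomology when $\varphi$ is an embedding.

A lattice polytope $P$ gives such data with $n=d$. Take for $X$ a smooth projective toric variety whose fan refines the normal fan of $P$, and for $\varphi$ the morphism given by the monomials $x^a$, $a\in A$. The group $\Gamma=\operatorname{Hom}(\Z^{d+1}/\Z A,\C^*)$ is the kernel of the restriction of $\varphi$ to the torus $T\subset X$, and it acts by translations. With $g=\prod_a z_a$ we have $U=T$.

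We recall the cohomology of the adjoint bundles in this case (see \cite[Chapter 9]{CLS}). For $k\geq1$ the bundle $K_X\otimes L^k$ has no higher cohomology. Its sections have a basis indexed by the interior lattice points of $C$ of height $k$, and the section indexed by $m$ has as character the class of $m$. Hence the two definitions of $G$ and $r_\chi$ agree. For $k=0$ the only cohomology is $H^d(X,K_X)=\C$, with trivial action.

The image of $H^{d-1}(Y_c)$ in $H^{d-1}(Y_c\cap T)$ is $W_{d-1}$ by \cite[3.2.17]{De}, whereas $H^{d-1}(T)$ is pure of weight $2d-2>d-1$. Therefore $V_c=W_{d-1}H^{d-1}(Y_c\cap T)$, and Theorem \ref{hodge} becomes
\begin{equation}\label{split}
\ell^*_P(t)=\sum_{\chi\in G}\ell^*_{P,\chi}(t),\qquad\text{where}\quad \ell^*_{P,\chi}(t):=\sum_{k=1}^d v_{\chi,k}\,t^k.
\end{equation}
The known bounds for the support of $\ell^*_P$ can be refined to these summands. The argument is that of Danilov and Khovanskii \cite{DK}, with the group action taken into account.

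\begin{proposition}\label{range}
For a lattice polytope, $v_{\chi,k}=0$ unless $r_\chi\leq k\leq d+1-r_{-\chi}$.
\end{proposition}
\emph{Proof.} By (\ref{sym}) it suffices to show that $v_{\chi,k}=0$ when $1\leq k\leq d$ and $k<r_\chi$. Put $D=X\setminus T$ and $Y=Y_c$. By Bertini's theorem $Y+D$ has simple normal crossings. By (\ref{sym}), the degeneration of the logarithmic Hodge spectral sequence and Serre duality,
\begin{align*}
v_{\chi,k}=\dim\Gr_F^{k-1}V_{c,-\chi}&\leq\dim H^{d-k}\big(Y,\Omega_Y^{k-1}(\log D)\big)_{-\chi}\\
&=\dim H^{k-1}\big(Y,\Omega_Y^{d-k}(\log D)(-D)\big)_{\chi}.
\end{align*}
The exterior powers of $0\to L^{-1}|_Y\to\Omega^1_X(\log D)|_Y\to\Omega^1_Y(\log D)\to0$ splice to an equivariant exact sequence
\[0\to\Omega_Y^{d-k}(\log D)(-D)\to E^1\to\dots\to E^k\to0,\]
with $E^j=\Omega_X^{d-k+j}(\log D)(-D)\otimes L^j|_Y$. Since $\Omega_X^1(\log D)$ is equivariantly trivial, $E^j$ is a direct sum of copies of $K_X\otimes L^j|_Y$. So it is enough that $H^{k-j}(Y,K_X\otimes L^j|_Y)_\chi=0$ for $1\leq j\leq k$. This group lies in an exact sequence between
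\[H^{k-j}(X,K_X\otimes L^j)_\chi\qquad\text{and}\qquad H^{k-j+1}(X,K_X\otimes L^{j-1})_\chi .\]
The first of these vanishes because $1\leq j<r_\chi$. The second vanishes unless $j=1$, $k=d$ and $\chi=0$. In that remaining case $v_{0,d}=v_{0,1}$ by (\ref{sym}), and $v_{0,1}=0$ has just been shown, as $1<d<r_0$.\hfill$\blacksquare$

\begin{center}
\textsc{3. Some facts about twisted de Rham complexes}
\end{center}

\noindent
We return to the general setting of Section 2. Our aim is to identify each eigenspace of the vanishing cohomology with the generic fibre of a simple module over a Weyl algebra, while keeping track of individual differential forms. All forms and sheaves in this section are algebraic. For $\cD$-modules we refer to \cite{HTT}.
\\ \\ \noindent
\textbf{(1) Notation.} Let $\Af=\C^{N+1}$ with coordinates $z_0,\dots,z_N$, and let $Z\subset X\times\Af$ be the pull-back under $\varphi$ of the tautological line bundle. It is smooth of dimension $n+1$, and the projection $\pi:Z\to\Af$ is projective. We write $Z_{X'}$ for the part of $Z$ over an open set $X'\subset X$, and we put $Z^\circ=\pi^{-1}\{g\neq0\}$. Then $Z_U\cong U\times\C$ and $Z^\circ\cong U\times\C^*$.

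Regard $c_0,\dots,c_N$ as variables and put $\lambda=\sum c_i\pi^*z_i$. For an open subset $Z'\subset Z$ let
\[\cM(Z')=\mathbb H^{n+1}\big(Z',(\Omega^\bullet_{Z'}[c],\delta)\big),\qquad\delta=d-d\lambda\wedge{},\]
where $d$ is $\C[c]$-linear. The operators $c_i$ and $\nabla_i=\partial/\partial c_i-\pi^*z_i$ commute with $\delta$. They make $\cM(Z')$ a module over the Weyl algebra $\cD$ that they generate. If we identify $c_i$ with $\partial/\partial z_i$ and $\nabla_i$ with $-z_i$, then $\cD$ is the ring of differential operators on $\Af$. The complex above is then the one that computes the direct image of $\cO_{Z'}$ through the graph of $\pi$. Thus
\begin{equation}\label{direct}
\cM(Z')=H^0\big(\Af,\mathcal H^0(\pi|_{Z'})_+\cO_{Z'}\big).
\end{equation}
In particular $\cM(Z^\circ)=\cM(Z)[1/g]$. We define
\[\cI=\operatorname{im}\big(\cM(Z)\to\cM(Z^\circ)\big)=\bigoplus_{\chi\in G}\cI_\chi .\]
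Finally, $K=\C(c_0,\dots,c_N)$, and a subscript $K$ denotes extension of scalars, from $\C[c]$ for modules and from $\C$ for varieties. A \emph{connection} is a $K$-vector space with commuting operators $\nabla_i$ that satisfy the Leibniz rule for $\partial/\partial c_i$.
\\ \\ \noindent
\textbf{(2) Simplicity.} The decomposition theorem \cite{BBD}, combined with the Riemann--Hilbert correspondence, says that the cohomology sheaves of the direct image of the structure sheaf under a projective morphism of smooth varieties are semisimple $\cD$-modules. By (\ref{direct}), $\cM(Z)$ is semisimple.

\begin{lemma}\label{simple}
If $\cI_{\chi,K}\neq0$, then $\cI_{\chi,K}$ is an irreducible connection and the map $\cI_\chi\to\cI_{\chi,K}$ is injective.
\end{lemma}
\emph{Proof.} The map $\pi|_{Z^\circ}$ is an \'etale $\Gamma$-cover of a smooth irreducible closed subvariety of the affine variety $\{g\neq0\}$. The direct image of $\cO_{Z^\circ}$ on that subvariety is a sum of flat line bundles, one for each $\chi$. By Kashiwara's equivalence, $\cM(Z^\circ)_\chi$ is therefore a simple $\cD[1/g]$-module. So every non-zero $\cD$-submodule of $\cM(Z^\circ)_\chi$ becomes the whole module when $g$ is inverted. Since localization is exact, any two such submodules have non-zero intersection. The submodule $\cI_\chi$ is semisimple, being a quotient of $\cM(Z)_\chi$. It follows that $\cI_\chi$ is simple.

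The kernel of $\cI_\chi\to\cI_{\chi,K}$ is a $\cD$-submodule. It is a proper one by assumption, so it is zero. A non-zero subconnection of $\cI_{\chi,K}$ meets $\cI_\chi$ in a non-zero submodule, and hence contains $\cI_\chi$.\hfill$\blacksquare$
\\ \\ \noindent
\textbf{(3) Forms of top degree.} A local generator $e$ of $L$ gives a linear coordinate $y$ on the fibres of $Z$. We use $e$ to view $f$ as a function, so that $\lambda=yf$. Let $k\geq1$ and let $\sigma\in H^0(X,K_X\otimes L^k)$ be given locally by $\alpha\otimes e^k$. Then
\[\eta_\sigma=y^{k-1}dy\wedge\alpha\]
does not depend on $e$ and is a regular $(n+1)$-form on all of $Z$. It has a class in $\cM(Z)$, and hence a class $[\eta_\sigma]\in\cI$.

\begin{lemma}\label{forms}
If $\sigma\neq0$, then $[\eta_\sigma]\neq0$ in $\cI$.
\end{lemma}
\emph{Proof.} The differential of $\pi$ is injective on $Z^\circ$. So the coefficients of $d\lambda$ in a local frame of $\Omega^1_{Z^\circ}$ are $n+1$ linear forms in $c$ that are independent at each point. They form a regular sequence, and the Koszul complex $(\Omega^\bullet_{Z^\circ}[c],d\lambda\wedge{})$ is exact in degrees $\leq n$. As $Z^\circ$ is affine, the same holds for global sections, and $\cM(Z^\circ)$ is computed by global forms.

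Suppose that $\eta_\sigma=\delta\xi$ on $Z^\circ$. Then $\xi\neq0$, and we choose $\xi$ of smallest degree $j\geq0$ in $c$, with leading part $\xi_j$. Since $\eta_\sigma$ does not involve $c$, the terms of degree $j+1$ give $d\lambda\wedge\xi_j=0$. Thus $\xi_j=d\lambda\wedge\zeta$ with $\zeta$ homogeneous of degree $j-1$. This is impossible for $j=0$. For $j>0$ the form $\xi+\delta\zeta$ is a primitive of smaller degree, again a contradiction.\hfill$\blacksquare$
\\ \\ \noindent
\textbf{(4) Comparison with the hyperplane section.} Let $Y\subset X_K$ be the generic divisor $\{f=0\}$, which is smooth over $K$. Let $V$ be the image of
\[H^{n-1}_{dR}(Y)\longrightarrow\operatorname{coker}\big(H^{n-1}_{dR}(U_K)\to H^{n-1}_{dR}(Y\cap U_K)\big),\]
where de Rham cohomology is taken over $K$. It carries the Gauss--Manin connection. The first half of the next proof is the comparison of Dwork cohomology with de Rham cohomology (see \cite{AS}, \cite{DMSS}). We spell it out because we need the explicit map.

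\begin{proposition}\label{compare}
There is a $\Gamma$-equivariant isomorphism of connections $\cI_K\cong V$ that sends $[\eta_\sigma]$ to the image of $(k-1)!\,\Res_Y[\sigma/f^k]$.
\end{proposition}
\emph{Proof.} We work over $K$. Define a map from the $(q+1)$-forms on $Z$ to $\Omega_X^q(*Y)/\Omega_X^q$ by
\[\Phi(y^jdy\wedge\alpha)=j!\,\alpha/f^{j+1},\qquad\Phi(y^j\beta)=0\qquad(j\geq0),\]
where $\alpha$ and $\beta$ are local forms on $X$. It does not depend on the generator $e$. Direct substitution gives $\Phi\delta=-d\Phi$ and $\Phi\nabla_i=(\partial/\partial c_i)\Phi$.

Locally on $X$, the complex $(\Omega_Z^\bullet,\delta)$ is the total complex of
\[dy\wedge(\partial_y-f):\ \Omega_X^\bullet[y]\longrightarrow dy\wedge\Omega_X^\bullet[y],\]
where $\Omega_X^\bullet[y]$ has the differential $d-y\,df\wedge{}$. The sequence
\[0\to\cO_X[y]\xrightarrow{\ \partial_y-f\ }\cO_X[y]\xrightarrow{\ y^j\mapsto j!/f^{j+1}\ }\cO_X[1/f]/\cO_X\to0\]
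is exact. Indeed, filter the first two terms by degree in $y$ and the last by order of the pole; up to non-zero constants each graded piece is $0\to\cO_X\xrightarrow{f}\cO_X\to\cO_Y\to0$. So $\Phi$ is a quasi-isomorphism. Composing it with the residue isomorphism, which is horizontal, we obtain for every open $X'\subset X$ an isomorphism of connections
\begin{equation}\label{dwork}
\cM(Z_{X'})_K\cong\mathbb H^n\big(X'_K,\Omega_X^\bullet(*Y)/\Omega_X^\bullet\big)\cong H^{n-1}_{dR}(Y\cap X'_K).
\end{equation}
It is compatible with restriction and with $\Gamma$, and it sends the class of $\eta_\sigma$ to $(k-1)!\Res_Y[\sigma/f^k]$.

The map defining $\cI$ factors through $\cM(Z_U)$. It therefore remains to show that, under (\ref{dwork}), the kernel of $\cM(Z_U)_K\to\cM(Z^\circ)_K$ is the image of $H^{n-1}_{dR}(U_K)$. Let $Q^\bullet$ be the quotient of the complex of global forms on $U\times\C^*$ by that on $U\times\C$. The kernel in question is the image of the connecting map from $H^n(Q^\bullet)$.

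On $\cO_U[y^{\pm1}]/\cO_U[y]$ the operator $\partial_y-f$ is injective, and its image is a complement of $\cO_Uy^{-1}$, as one sees by induction on the order of the pole. Hence the subcomplex $(dy/y)\wedge\Omega^\bullet(U_K)$ of $Q^\bullet$ is quasi-isomorphic to $Q^\bullet$. So $H^n(Q^\bullet)$ is spanned by the forms $(dy/y)\wedge\alpha$ with $\alpha$ a closed $(n-1)$-form on $U_K$. For these,
\[\Phi\delta\Big(\frac{dy}y\wedge\alpha\Big)=\Phi(dy\wedge df\wedge\alpha)=\frac{df}f\wedge\alpha,\]
and the residue of this form is $\alpha|_Y$.\hfill$\blacksquare$

\begin{remark}\label{smooth}
\emph{By the proof of Lemma \ref{simple}, the kernel of $\cM(Z)\to\cI$ is the sum of the simple submodules whose support is smaller than $\pi(Z)$. So $V$ does not depend on $g$. If $\varphi$ is an embedding, then $\pi$ is a closed embedding over $\Af\setminus\{0\}$, and these submodules are supported at the origin. Each of them is then $\C[c]$ with $\nabla_i=\partial/\partial c_i$. The kernel of $H^{n-1}(Y_c)\to V_c$ thus consists of classes invariant under monodromy, and by Lefschetz theory these come from $X$. Hence $V_c=H^{n-1}(Y_c)/H^{n-1}(X)$ in this case.}
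\end{remark}

\noindent
\textbf{(5) The Hodge filtration.} Give $V$ the image $F^\bullet$ of the Hodge filtration of $H^{n-1}_{dR}(Y)$. Over a dense open set of parameters $c$, the spaces, maps and filtrations above extend to vector bundles, maps of constant rank and subbundles, compatibly with passage to the fibres. Hence
\begin{equation}\label{ranks}
\dim_K\Gr_F^{n-k}V_\chi=v_{\chi,k}.
\end{equation}
We need two classical facts, both going back to Griffiths. Neither requires $Y$ to be ample.

\begin{proposition}{\rm\cite{KO}, \cite[3.1.11]{De}}\label{griffiths}
\begin{enumerate}
\item One has $\nabla_iF^{p+1}H^{n-1}_{dR}(Y)\subset F^pH^{n-1}_{dR}(Y)$.
\item The residue of an $n$-form on $X_K$ that is regular outside $Y$ and has a pole of order at most $k$ along $Y$ lies in $F^{n-k}H^{n-1}_{dR}(Y)$.
\end{enumerate}
\end{proposition}

\begin{center}
\textsc{4. The non-zero coefficients of the local $h^*$-polynomial}
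\end{center}

\noindent
We begin with the geometric statement, in the setting of Section 2.

\begin{theorem}\label{geometric}
Let $\chi\in G$ and suppose that $V_{c,\chi}\neq0$ for general $c$. Then the integers $k$ with $v_{\chi,k}\neq0$ form an interval, and this interval contains every $k$ with $r_\chi\leq k\leq n+1-r_{-\chi}$.
\end{theorem}
\emph{Proof.} By Proposition \ref{compare} we have $\cI_{\chi,K}\cong V_\chi\neq0$, so Lemma \ref{simple} applies.

Suppose that $\Gr_F^pV_\chi=0$. Then $F^{p+1}V_\chi=F^pV_\chi$, and this space is stable under the $\nabla_i$ by Proposition \ref{griffiths}. As $V_\chi$ is irreducible, it is either $0$ or $V_\chi$. So the non-zero graded pieces all lie on the same side of $p$. By (\ref{ranks}) this proves that the $k$ with $v_{\chi,k}\neq0$ form an interval.

Now choose $0\neq\sigma\in H^0(X,K_X\otimes L^{r_\chi})_\chi$. By Lemma \ref{forms} the class $[\eta_\sigma]$ is non-zero in $\cI_\chi$, and by Lemma \ref{simple} it remains non-zero in $\cI_{\chi,K}$. Proposition \ref{compare} shows that $\Res_Y[\sigma/f^{r_\chi}]$ has non-zero image in $V_\chi$. By Proposition \ref{griffiths} this image lies in $F^{n-r_\chi}V_\chi$. Hence $v_{\chi,k}\neq0$ for some $k\leq r_\chi$.

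By (\ref{sym}) we also have $V_{c,-\chi}\neq0$. The same argument for $-\chi$, followed by (\ref{sym}), gives $v_{\chi,k}\neq0$ for some $k\geq n+1-r_{-\chi}$.\hfill$\blacksquare$

\begin{theorem}\label{main}
Let $P$ be a lattice polytope of dimension $d\geq2$ and let $s=\deg h^*_P$.
\begin{enumerate}
\item If $P$ is spanning and not thin, then $\ell^*_k>0$ if and only if $d+1-s\leq k\leq s$. In particular $\deg\ell^*_P=\deg h^*_P$, and $\ell^*_P$ has no internal zeros.
\item In general, each summand $\ell^*_{P,\chi}$ in {\rm(\ref{split})} either is zero or has positive coefficients exactly in the degrees $r_\chi\leq k\leq d+1-r_{-\chi}$.
\end{enumerate}
\end{theorem}
\emph{Proof.} If $\ell^*_{P,\chi}\neq0$, its coefficients are positive in the stated range by Theorem \ref{geometric}, and they vanish outside it by Proposition \ref{range}. This is the second statement. If $P$ is spanning, then $\ell^*_P=\ell^*_{P,0}$, and $r_0=d+1-s$ by (\ref{codeg}). This gives the first.\hfill$\blacksquare$

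\begin{corollary}\label{consequences}
\begin{enumerate}
\item A spanning polytope is thin if and only if the single coefficient $\ell^*_s$ vanishes.
\item If $2G=0$, then $\ell^*_P$ has no internal zeros.
\end{enumerate}
\end{corollary}
\emph{Proof.} The first statement is immediate. If $2G=0$, then $r_{-\chi}=r_\chi$, so the intervals in Theorem \ref{main} all have centre $(d+1)/2$ and are nested.\hfill$\blacksquare$
\\ \\ \noindent
\textbf{Example 2 Continued.} In (a) the two non-zero classes have $r_\chi=2$ and $r_{-\chi}=4$. The corresponding intervals are $\{2\}$ and $\{4\}$. So the second part of Corollary \ref{consequences} does not extend to $G=\Z/3$. In (b) we have $r_0=2$, and $r_\chi=3$ for the other class. Here $\ell^*_{P,0}=0$ and $\ell^*_{P,\chi}=4t^3$. The degree drops because the class that determines $s$ contributes nothing to $\ell^*_P$. So the equality of degrees does not extend to $G=\Z/2$.\hfill$\square$
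\\ \\ \noindent
We end with smooth varieties, for which the hypothesis $V_c\neq0$ can be dropped. Here nodes are available, and the classical computation of the period of a vanishing cycle applies. The case $k=1$ is well known; compare \cite[Section 6]{Lv}.

\begin{corollary}\label{manifold}
Let $X\subset\PP^N$ be smooth and connected of dimension $n\geq2$, with smooth hyperplane section $Y$. Suppose that $H^0(X,K_X(k))\neq0$ for some $k\geq1$. Then $H^{n-1}(Y)/H^{n-1}(X)$ has a non-zero part of type $(p,n-1-p)$ for all $k-1\leq p\leq n-k$.
\end{corollary}
\emph{Proof.} We may assume that $2k\leq n+1$. By Theorem \ref{geometric} and Remark \ref{smooth} it suffices to show that the quotient is non-zero. Take $0\neq\sigma\in H^0(X,K_X(k))$.

The variety $X$ is not linear, since $k\leq n$. If its dual variety had codimension $\epsilon+1\geq2$, then by Ein's theorem \cite{E} it would be covered by lines on which $K_X$ has degree $-(n+\epsilon+2)/2<-k$. This would force $\sigma=0$. So the dual variety is a hypersurface, and some hyperplane section has a node at a point where $\sigma$ does not vanish.

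A general pencil through this section is locally given by $q=t$, with $q=u_1^2+\dots+u_n^2$. We write $\sigma=a(u)\,du$ with $a(0)\neq0$. For small $t>0$ let $S_t$ be the real sphere $q=t$. Then
\[(k-1)!\int_{S_t}\Res\frac{a\,du}{(q-t)^k}=\Big(\frac{d}{dt}\Big)^{k}\int_{u\in\mathbb R^n,\ q\leq t}a\,du=\Big(\frac d{dt}\Big)^{k}\big(t^{n/2}b(t)\big),\]
where $b$ is a convergent power series with $b(0)\neq0$. This is non-zero, because $k-1<n/2$. As $S_t$ bounds in $X$, the residue does not come from $H^{n-1}(X)$.\hfill$\blacksquare$

\begin{remark}
\emph{If $K_X=\cO_X(-k)$ with $k\geq1$ and the cohomology of $Y$ is of Hodge--Tate type, Corollary \ref{manifold} gives $n<2k$. For generalized Grassmannians this is one direction of a criterion formulated by Galkin, Leung, Li and Xiong \cite{GLLX}, who prove it in type $A$ and report that their method extends to the other types. The corollary shows that this direction does not depend on homogeneity.}
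\end{remark}

\end{document}
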